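\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title[Optimal relaxation for the PN model]{Optimal relaxation rates and resolution into dislocations for the Peierls--Nabarro model}
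\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of the dynamic Peierls--Nabarro model for all bounded data whose far field values are attracted to wells of the potential. In the classical model, a solution with net Burgers vector $N$ converges to an explicit solution made of $|N|$ dislocations. The optimal rate is $e^{-t}\log t$ for $|N|=1$ and $e^{-t}\sqrt t$ for $|N|\geq2$. For $L^2$ perturbations of one dislocation, of any size, it is $e^{-t}$. For general periodic potentials and every fractional order, any two solutions with the same net Burgers vector merge after a translation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and Problem}
The Peierls--Nabarro (PN) model describes straight dislocations in a crystal through the slip $u$ along their glide plane. The slip relaxes according to
\begin{equation}\label{PN}
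\pt_tu+\A u=0,\qquad \A u:=\Lambda u+f(u),\qquad u(\cdot,0)=u_0,
\end{equation}
where $0<s<1$, $f=F'$, and
$$\Lambda u(x):=(-\pt_{xx})^su(x)=C_s\,\mathrm{PV}\!\int_\R\frac{u(x)-u(x')}{|x-x'|^{1+2s}}\ud x'.$$
Throughout, the misfit potential satisfies
\begin{equation}\label{F}
F\in C^4(\R)\text{ is $2$-periodic},\qquad F>F(1)\text{ on }(-1,1),\qquad m:=F''(1)>0.
\end{equation}
We call the odd integers \emph{wells}. A single dislocation is the steady profile $\phi$ with $\A\phi=0$, $\phi(\pm\infty)=\pm1$, $\phi(0)=0$ and $\phi'>0$. It exists, and for some $\eps>0$
\begin{equation}\label{tail}
\phi'(x)\le C\Omega(x),\qquad \phi(x)=\sgn(x)\Big(1-\frac{C_s}{sm}|x|^{-2s}\Big)+O(|x|^{-2s-\eps})\quad\text{as }|x|\to\infty,
\end{equation}
where $\Omega(x):=(1+x^2)^{-\frac12-s}$. These facts come from \cite{CS,PSV,GM,DPV,DFV} and are collected, in another normalization, in \cite[Lemma 2.1]{PV}. The \emph{classical model} is
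\begin{equation}\label{classical}
s=\frac12,\qquad F(u)=\frac{1+\cos\pi u}{\pi^2},\qquad\text{for which}\quad m=1,\quad\phi(x)=\frac2\pi\arctan x.
\end{equation}

For the classical model, Gao and Liu \cite[Theorem 1.1]{GL} considered finite energy data with $u_0-\phi\in H^{1/2}(\R)$ that lie between two translates of $\phi$. They proved
\begin{equation}\label{GL}
|u(x,t)-\phi(x-x_0)|\le C\min\Big\{\frac1{1+|x|},\,e^{-ct}\Big\}
\end{equation}
for some $x_0$ and an unspecified $c>0$. We ask for the true rate, and for the corresponding statement when the data cross any number of wells and have any net Burgers vector.

\begin{defn}
Let $\mathcal B$ be the open interval of initial values attracted to $-1$ by the equation $\dot r=-f(r)$. A function $u_0\in L^\infty(\R)$ has \emph{charge} $N\in\mathbb Z$ if there are a compact interval $J\subset\mathcal B$ and $R>0$ such that $u_0(x)\in J$ for $x<-R$ and $u_0(x)\in 2N+J$ for $x>R$.
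\end{defn}

In the classical model this means $\limsup_{x\to-\infty}|u_0+1|<1$ and $\limsup_{x\to+\infty}|u_0-2N+1|<1$. By reflection it suffices to treat $N\ge0$. We write $\|\cdot\|$ for the norm of $L^\infty(\R)$ and $\la g,h\ra=\int_\R gh\ud x$.

\subsection*{Main Results and Related References}
The first theorem is the sharp form of \eqref{GL}.

\begin{thm}\label{th1}
In the classical model, let $u_0$ have charge $1$. There is $x_0$ such that $v(x,t):=u(x+x_0,t)-\phi(x)$ has the following properties. All limits as $t\to\infty$ are uniform in $x$.
\begin{enumerate}[(i)]
\item $\|v(t)\|\le Ce^{-t}\log(2+t)$. If the limits $u_0(\pm\infty)=\pm1+\ell_\pm$ exist, then
$$\frac{e^t}{\log t}\,v(x,t)\to\frac4{\pi^2}\Big(\tan\frac{\pi\ell_+}2-\tan\frac{\pi\ell_-}2\Big)\frac x{1+x^2}.$$
\item If $\int_\R\frac{|u_0-\phi|}{1+|x|}\ud x<\infty$, then $\|v(t)\|\le Ce^{-t}$. If moreover $u_0(\pm\infty)=\pm1$, then $e^tv(x,t)\to\kappa\frac x{1+x^2}$ for some $\kappa\in\R$. Here $\kappa>0$ whenever $u_0-\phi$ is odd, nonnegative on $(0,\infty)$ and not zero.
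\item If $|u_0-\phi|\le C/(1+x^2)$, in particular under the hypotheses of \cite{GL}, then
$$|v(x,t)|\le\frac{Ce^{-t}}{1+|x|}\qquad\text{for all }x\in\R,\ t>0.$$
\end{enumerate}
\end{thm}

Thus the logarithm in (i) cannot be removed. Applying (ii) to a small smooth odd perturbation with compact support shows that both factors in (iii) are optimal in the class of \cite{GL}. Part (ii) also covers, for $t\geq1$, every $u_0\in\phi+L^2(\R)$, bounded or not. Indeed, by \eqref{lin} below, $u(1)-\phi$ is then bounded, square integrable and zero at infinity.

For $y=(y_1<\dots<y_N)$ put
\begin{gather*}
\phi_j:=\phi(\cdot-y_j),\qquad\Phi_y:=N-1+\sum_{j}\phi_j,\qquad d(y):=\min_j(y_{j+1}-y_j),\\
\alpha:=\frac1{1+2s},\qquad\gamma:=\frac1{\la\phi',\phi'\ra},\qquad G_i(y):=\frac{2\gamma C_s}s\sum_{j\ne i}\frac{\sgn(i-j)}{|y_i-y_j|^{2s}},
\end{gather*}
with $d=\infty$ if $N=1$. There is a unique $\beta=(\beta_1<\dots<\beta_N)$ with $G(\beta)=\alpha\beta$, so that $\beta t^\alpha$ solves $\dot y=G(y)$; see \cite[Proposition 4.1]{CDP}. Let $\lambda_2\in(0,m]$ be the spectral gap of $\Lambda+f'(\phi)$ in $L^2(\R)$.

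\begin{thm}\label{th2}
Let $0<s<1$ and let $F$ satisfy \eqref{F}.
\begin{enumerate}[(i)]
\item If $u_0$ has charge $0$, then $\|u(t)+1\|\le Ce^{-mt}$. If $u_0$ has charge $1$, there is $x_0$ such that $\|u(t)-\phi(\cdot-x_0)\|\le C_\lambda e^{-\lambda t}$ for every $\lambda<\lambda_2$.
\item Let $N\ge2$. There are $\eps>0$ and a curve $\xi(t)=\beta t^\alpha+O(t^{\alpha-\eps})$, depending only on $s,F,N$, such that for every $u_0$ of charge $N$ there is $x_0$ with
\begin{equation}\label{resol}
\|u(\cdot+x_0,t)-\Phi_{\xi(t)}\|\le Ct^{-\frac{2s}{1+2s}},\qquad t\ge1.
\end{equation}
The exponent is optimal: there are two solutions of charge $N$ whose distance modulo translations is at least $ct^{-2s/(1+2s)}$ for large $t$.
\end{enumerate}
\end{thm}

In the classical model the convergence is exponential for $N\geq2$ as well, once $\Phi_\xi$ is replaced by an exact solution. On polynomials in $x$ define
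$$\CC:=\frac{1-\sqrt{1-4\pt_x^2}}{2\pt_x}=\pt_x+\pt_x^3+2\pt_x^5+\cdots,\qquad\DD:=\pt_x\CC,$$
where the series terminates. For a real monic polynomial $A_0$ of degree $N$ set
\begin{equation}\label{uA}
p:=(1-i\CC)e^{-t\DD}A_0,\qquad u_{A_0}:=2N-1+\frac2\pi\arg p,\qquad\arg p(+\infty,t)=0.
\end{equation}
We shall see that $u_{A_0}$ solves \eqref{PN} for large $t$. For $A_0=x-x_0$ it is $\phi(x-x_0)$.

\begin{thm}\label{th3}
In the classical model, let $u_0$ have charge $N\ge2$. There is a unique real monic $A_0$ of degree $N$ such that
\begin{equation}\label{sqrt}
\|u(t)-u_{A_0}(t)\|\le C\sqrt t\,e^{-t}\qquad\text{for large }t.
\end{equation}
For each $N\ge2$ some solution attains this rate. Moreover \eqref{resol} holds with $\xi(t)=\beta\sqrt t$, and the $\beta_j$ are the zeros of the Hermite polynomial $H_N(x/2)=e^{-\pt_{xx}}x^N$.
\end{thm}

\begin{rem}
The conclusions of Theorem \ref{th2} force $u(t)$ to have charge $N$ for large $t$. So they hold for a bounded solution if and only if it has charge $N$ at some time. The endpoints of $\mathcal B$ cannot be allowed: in the classical model, $u_0=\min\{\phi,0\}$ gives $u\le0$ for all time. For general $(s,F)$ we do not decide the endpoint $\lambda=\lambda_2$ in Theorem \ref{th2}(i).
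\end{rem}

Global exponential stability of bistable fronts goes back to Fife and McLeod \cite{FM}. Chen's squeezing method \cite{Chen} was adapted to fractional diffusion in \cite{AK,Jo,MNW}. For $s=\frac12$, Josien \cite{Jo} needs neither finite energy nor trapping between translates. His data take values in a small enlargement of $[-1,1]$, and his rate is not identified. For several dislocations, the law $\dot y=G(y)$ was derived as a scaling limit in \cite{GM,DPV,DFV}, and with annihilation in \cite{MP}. Patrizi and Valdinoci \cite{PV} start from superpositions of widely separated layers. They prove exponential relaxation for charge $0$, and bounds on compact sets at large times for other charges.

The closest result to Theorem \ref{th2}(ii) is due to Cozzi, D\'avila and del Pino \cite{CDP}. For even potentials they construct solutions with $N$ layers near $\beta t^\alpha$. They prove asymptotic stability for $s>\frac12$ under small, odd, decaying perturbations, and suggest that oddness might be relaxed. Theorem \ref{th2}(ii) shows that, up to translation, these solutions attract every solution of charge $N$, for every $s\in(0,1)$.

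\subsection*{Difficulties and Methods}
General data have infinite energy even after renormalization, and may contain many pairs of opposite dislocations. We therefore use no energy. The barriers of \cite{FM} and a sliding argument in the spirit of \cite{BN} remove the extra wells one at a time.

For the rate, the difficulty is that in the classical model the spectral gap $1$ is both an eigenvalue and the edge of the continuous spectrum. The spectrum of $\Lambda-\frac2{1+x^2}$, and a gauge transform for its continuous part, were found by Lenzmann and Schikorra \cite{LS} in their work on half-wave maps. From this structure we compute the heat kernel, whose action on $L^\infty$ produces the logarithm.

For $N\ge2$ we modulate the positions of the layers, as in \cite{CP,CDP}. The error in the law of motion obtained in \cite{CDP} is not integrable in time when $s\le\frac12$. We avoid this by gluing translates of one exact solution, so that the error is proportional to the differences between the shifts. The substitution $u=\frac2\pi\arg p$ is borrowed from the theory of sine-Hilbert equations \cite{Ma}, and solutions of this type are familiar in nonlocal Josephson electrodynamics; see \cite{Gu}. The content of Theorem \ref{th3} is that the family \eqref{uA} attracts all solutions, with the sharp rate.

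\subsection*{Outlines}
Section \ref{sec2} proves annihilation and uniform convergence. Section \ref{sec3} contains the linear estimates and the modulation argument. Theorems \ref{th2}(i) and \ref{th1} are proved in Section \ref{sec4}, Theorem \ref{th2}(ii) in Section \ref{sec5}, and Theorem \ref{th3} in Section \ref{sec6}. Two routine lemmas are proved in Appendix \ref{app}. The constants $C,c>0$ and the small exponent $\eps>0$ may change from line to line.

\section{Annihilation and uniform convergence to the steady profile}\label{sec2}

In this section we trap a general solution between two translates of a monotone one. Set $K:=\max|f'|$ and $\mu:=m/2$. Fix $\delta\in(0,\frac14)$ such that $f'\ge\mu$ within distance $2\delta$ of the wells.

\subsection{Bounded solutions and maximum principles}
The kernel $\Gamma_t$ of $e^{-t\Lambda}$ is positive and bounded, has mass one, and satisfies $\int_{|x|>R}\Gamma_t\le CtR^{-2s}$. Each $u_0\in L^\infty$ generates a unique global mild solution, which stays between any two wells that bound $u_0$. By the usual bootstrap, $u$, $\pt_xu$ and $\pt_{xx}u$ are uniformly bounded for $t\ge1$ and solve their equations classically.

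We use two standard forms of the maximum principle for bounded functions $z$. If $\pt_tz+\Lambda z+c(x,t)z=0$ with $c_1\le c\le c_2$, then
\begin{equation}\label{lin}
|z(t)|\le e^{-c_1t}\,\Gamma_t*|z(0)|,\qquad\text{and}\qquad z(t)\ge e^{-c_2t}\,\Gamma_t*z(0)\quad\text{if }z(0)\ge0.
\end{equation}
This applies to the difference of two solutions, with $|c|\le K$. In particular the flow is continuous under bounded, locally uniform convergence of the data. Secondly, for $\nu\in\R$ and $t\ge t_0$,
\begin{equation}\label{MP}
\pt_tz+\Lambda z+\nu z\le0\ \text{ wherever }z>0\quad\Longrightarrow\quad z(t)\le e^{-\nu(t-t_0)}\|z^+(t_0)\|.
\end{equation}

If $\dot r=-f(r)$, then \eqref{lin} gives $(u-r)^\pm\le e^{Kt}\Gamma_t*(u_0-r(0))^\pm$. Hence limits of $u$ at $\pm\infty$, when they exist initially, evolve by this ODE. For the same reason, if $u_0$ has charge $N$, then
\begin{equation}\label{far}
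\limsup_{x\to-\infty}|u(x,t)+1|+\limsup_{x\to+\infty}|u(x,t)-2N+1|\to0\qquad\text{as }t\to\infty.
\end{equation}

Write $\Omega_y:=\sum_j\Omega(\cdot-y_j)$. The following lemma is proved in Appendix \ref{app}.

\begin{lem}[Decay away from the cores]\label{lem-tail}
Suppose that $\|U(t)-\Phi_{\xi(t)}\|\le\delta$ and $|\dot\xi|\le1$ for $t\geq0$. Let $z$ be bounded, with $|\pt_tz+\Lambda z+f'(U)z|\le C\Omega_\xi$. Then $|z|\le C\Omega_\xi+Ce^{-\mu t}$, and the last term can be dropped if $|z(0)|\le C\Omega_{\xi(0)}$. In particular $|\phi''|\le C\Omega$.
\end{lem}

\subsection{Barriers and sliding}

\begin{defn}
A solution $U$ is a \emph{steep front} of charge $N\ge1$ if there is $c_*>0$ such that, for all large $t$, the function $U(\cdot,t)$ is nondecreasing from $-1$ to $2N-1$, and $\pt_xU\ge c_*$ wherever $U$ is at distance at least $\delta$ from the wells.
\end{defn}

The profile $\phi$ is a steep front, and for it the next lemma holds for every $t_0$.

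\begin{lem}[Fife--McLeod barrier]\label{lem-FM}
Let $U$ be a steep front, $\sigma:=(\mu+K)/(\mu c_*)$, $0\le q\le\delta$, and let $t_0$ be large. If a bounded solution satisfies $u(x,t_0)\le U(x+a,t_0)+q$ for all $x$, then
$$u(x,t)\le U(x+a+\sigma q,t)+qe^{-\mu(t-t_0)},\qquad t\ge t_0.$$
The same holds with the inequalities reversed and $q$ replaced by $-q$.
\end{lem}

\begin{proof}
Let $\bar q=qe^{-\mu(t-t_0)}$ and $\bar u=U(x+a+\sigma(q-\bar q),t)+\bar q$. Then
$$\pt_t\bar u+\A\bar u=\mu\bar q\,(\sigma\pt_xU-1)+f(U+\bar q)-f(U).$$
Where $U$ is within $\delta$ of a well, the last difference is at least $\mu\bar q$. Elsewhere it is at least $-K\bar q$, and $\mu\sigma\pt_xU\ge\mu+K$. So $\bar u$ is a supersolution, and $u\le\bar u$ by \eqref{MP}. The lower bound is symmetric.
\end{proof}

\begin{lem}[Sliding]\label{lem-slide}
Let $u$ be a bounded solution and
$$S:=\Big\{a\in\R:\ \limsup_{t\to\infty}\,\sup_x\,\big(u(x,t)-\phi(x+a)\big)\le0\Big\}.$$
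If $a^*:=\inf S$ is finite, then $u(t_n)\to\phi(\cdot+a^*)$ locally uniformly for some sequence $t_n\to\infty$.
\end{lem}

\begin{proof}
We may take $a^*=0$, and $0\in S$ because $\phi$ is Lipschitz. Choose $R$ with $|\phi(x)|\ge1-\delta$ for $|x|\ge R-1$.

Suppose that $\liminf_{t\to\infty}\min_{|x|\le R}(\phi-u)>0$. Then for some $h\in(0,1)$ and all large $t$, the function $z=u-\phi(\cdot-h)$ is negative on $[-R,R]$. Where $z>0$ we thus have $|x|>R$ and $\phi(x-h)<u\le\phi(x)+\delta$. There $u$ and $\phi(\cdot-h)$ are within $2\delta$ of the same well, so $\pt_tz+\Lambda z+\mu z\le0$. Now \eqref{MP} gives $-h\in S$, a contradiction.

Hence $u(x_n,t_n)-\phi(x_n)\to0$ for some $t_n\to\infty$ and $x_n\to x_*$. Along a subsequence, $u(t_n-1)$ converges locally uniformly to some $v_0\le\phi$. The solution $v$ with datum $v_0$ satisfies $v(x_*,1)=\phi(x_*)$. The second inequality in \eqref{lin} forces $v_0=\phi$, so $u(t_n)\to v(1)=\phi$ locally uniformly.
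\end{proof}

\subsection{Annihilation and uniform convergence}

\begin{prop}[Annihilation]\label{prop-ann}
If $u_0$ has charge $N\ge0$, then
\begin{equation}\label{range}
\limsup_{t\to\infty}\,\sup_xu\le2N-1,\qquad\liminf_{t\to\infty}\,\inf_xu\ge-1.
\end{equation}
If $U$ is a steep front of charge $N$, then for some $a>0$ and all large $t$,
\begin{equation}\label{trap}
U(x-a,t)-Ce^{-\mu t}\le u(x,t)\le U(x+a,t)+Ce^{-\mu t}.
\end{equation}
\end{prop}

\begin{proof}
Step 1. Let $k\ge2N-1$ be the least well with $\limsup_t\sup_xu\le k$, and suppose $k>2N-1$. After subtracting an even integer we have $k=1$. By \eqref{far}, at some time $t_0$ we then have $u\le1+\delta/2$ and $\limsup_{|x|\to\infty}u<-1+\delta$. So $u(x,t_0)\le\phi(a\pm x)+\delta$ for both signs when $a$ is large. Apply Lemma \ref{lem-FM} to $u$ and to its reflection. This gives $a'\in S$ with
\begin{equation}\label{refl}
\limsup_{t\to\infty}\,\sup_x\,\big(u(x,t)-\phi(a'-x)\big)\le0.
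\end{equation}
If $a^*$ were finite, Lemma \ref{lem-slide} and \eqref{refl} would give $\phi(x+a^*)\le\phi(a'-x)$, which fails for large $x$. So $S=\R$, and for every $a$
$$\limsup_{t\to\infty}\,\sup_xu\le\sup_x\min\{\phi(x+a),\phi(a'-x)\}=\phi\Big(\frac{a+a'}2\Big).$$
Letting $a\to-\infty$ contradicts the choice of $k$. The same argument for $-u$, with the potential $F(-\,\cdot)$, gives the lower bound in \eqref{range}.

Step 2. By \eqref{far} and \eqref{range}, at a large time $t_0$ we have $U(x-a,t_0)-\delta\le u(x,t_0)\le U(x+a,t_0)+\delta$ for $a$ large. Lemma \ref{lem-FM} gives \eqref{trap}, with a larger $a$.
\end{proof}

\begin{thm}[Uniform convergence]\label{Uni}
If $u_0$ has charge $1$, then $\|u(t)-\phi(\cdot-x_0)\|\to0$ for some $x_0$.
\end{thm}

\begin{proof}
Use \eqref{trap} with $U=\phi$. It shows that $a^*$ is finite and that the convergence in Lemma \ref{lem-slide} is uniform on $\R$. Lemma \ref{lem-FM}, started at the times $t_n$, gives the claim with $x_0=-a^*$.
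\end{proof}

\begin{cor}\label{Liou}
If $v$ solves \eqref{PN} for all $t\in\R$ and $\phi(\cdot-a)\le v\le\phi(\cdot+a)$, then $v(0)$ is a translate of $\phi$.
\end{cor}

\begin{proof}
Along a subsequence, $v(-n)$ converges uniformly to a function of charge $1$. The solution with this datum tends to some $\phi(\cdot-x_0)$. Given $q\in(0,\delta)$, there are therefore $T$ and $n>T$ with $\|v(T-n)-\phi(\cdot-x_0)\|\le q$. Lemma \ref{lem-FM} gives $\|v(0)-\phi(\cdot-x_0)\|\le Cq$, and $q$ is arbitrary.
\end{proof}

\section{The linearized nonlocal Schr\"odinger operator in the uniform norm}\label{sec3}

This section provides the estimates that turn convergence into a rate. Its constants depend only on $s$, $F$, $N$ and $\lambda$.

\subsection{Spectral gap and heat kernel}
The operator $L:=\Lambda+f'(\phi)$ is self-adjoint on $L^2(\R)$, with essential spectrum $[m,\infty)$ by Weyl's theorem. Its semigroup is positivity improving by \eqref{lin}, and $L\phi'=0$ with $\phi'>0$. So $0$ is the lowest eigenvalue and is simple, and $\lambda_2:=\inf(\operatorname{spec}L\setminus\{0\})$ lies in $(0,m]$. The projections $Pg:=\gamma\la g,\phi'\ra\phi'$ and $Q:=1-P$ are bounded on $L^\infty$ and commute with $e^{-tL}$. The next lemma is proved in Appendix \ref{app}.

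\begin{lem}\label{lem-gap}
For $0<\lambda<\lambda_2$ and $g\in L^\infty$ we have $\|e^{-tL}Qg\|\le C_\lambda e^{-\lambda t}\|g\|$.
\end{lem}

In the classical model $L=\Lambda+1-\frac2{1+x^2}$ and $\Gamma_t(x)=\frac t{\pi(t^2+x^2)}$. Put
$$e_0:=\frac1{1+x^2},\qquad e_1:=\frac x{1+x^2},\qquad\KK_t:=e^te^{-tL}Q,\qquad[g]:=\int_\R\frac{|g|}{1+|x|}\ud x.$$
We shall use
\begin{equation}\label{poisson}
\Gamma_t*e_0=\pi\Gamma_{t+1}\le\min\Big\{(1+t)e_0,\ \frac C{1+|x|}\Big\}.
\end{equation}

\begin{prop}[Heat kernel]\label{prop-K}
In the classical model $\lambda_2=1$, $Le_1=e_1$, and $\KK_t$ has the kernel
\begin{equation}\label{kernel}
\Gamma_t(x-y)+\frac2\pi\,\frac{t^2xy-(1+t)(x-y)^2}{(1+x^2)(1+y^2)\big(t^2+(x-y)^2\big)}.
\end{equation}
For $g\in L^\infty$ the following hold, with uniform limits as $t\to\infty$.
\begin{enumerate}[(i)]
\item $\|\KK_tg\|\le C\log(2+t)\|g\|$. If $g(\pm\infty)$ exist, then $\KK_tg/\log t\to\frac2\pi\big(g(+\infty)-g(-\infty)\big)e_1$.
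\item $\|\KK_tg\|\le C(\|g\|+[g])$. If $[g]<\infty$ and $g(\pm\infty)=0$, then $\KK_tg\to\frac2\pi\la g,e_1\ra e_1$.
\item If $|g|\le e_0$, then $|\KK_tg|\le C/(1+|x|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Step 1. We diagonalize $L$; compare \cite{LS}. Let $H_+\subset L^2$ be the Hardy space of the upper half plane, on which $\Lambda=-i\pt_x$, and let $b=\frac{x-i}{x+i}$. Since $-ib'/b=2e_0$, we have $L(bg)=b(\Lambda+1)g$ for $g\in H_+$ with $g'\in L^2$. The orthogonal complement of $bH_+$ in $H_+$ is spanned by $\frac1{x+i}=e_1-ie_0$. Hence
$$L^2=\operatorname{span}\{e_0,e_1\}\oplus bH_+\oplus\overline{bH_+}.$$
From $\Lambda\frac1{x+i}=\frac i{(x+i)^2}$ we get $Le_0=0$ and $Le_1=e_1$. So the spectrum is $\{0\}\cup[1,\infty)$.

The operator $e^{-t\Lambda}$ composed with the projection onto $H_+$ has kernel $\frac1{2\pi}(t-ir)^{-1}$, where $r=x-y$. As $\la e_1,e_1\ra=\pi/2$, the kernel of $\KK_t$ is
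$$\frac2\pi e_1(x)e_1(y)+\frac1\pi\re\frac{b(x)\overline{b(y)}}{t-ir},\qquad\text{where}\quad b(x)\overline{b(y)}=\frac{(1+xy+ir)^2}{(1+x^2)(1+y^2)}.$$
With $(1+xy)^2+r^2=(1+x^2)(1+y^2)$ this becomes \eqref{kernel}. The formula extends from $L^2$ to $L^\infty$ by dominated convergence.

Step 2. For $t\le1$, \eqref{lin} gives $|\KK_tg|\le C\Gamma_t*|g|+C\|g\|e_0$, and the three bounds follow. For $t\ge1$, \eqref{kernel} and $r^2\le(1+x^2)(1+y^2)$ give
\begin{equation}\label{KI}
\Big|\KK_tg-\frac2\pi e_1I_tg\Big|\le5\,\Gamma_t*|g|,\qquad I_tg(x):=\int_\R\frac{t^2\,e_1(y)g(y)}{t^2+(x-y)^2}\ud y.
\end{equation}
The region $|y|>t$ contributes at most $\pi\|g\|$ to $I_tg$. Thus $\|I_tg\|\le C\log(2+t)\|g\|$, and clearly $\|I_tg\|\le C[g]$. Together with \eqref{poisson} this proves the three bounds.

Since $e_1(\pm\infty)=0$, the limits of $I_tg$ are needed only locally uniformly in $x$. For bounded $x$ we have $I_tg(x)=\int_{-t}^te_1g\ud y+O(\|g\|)$, which gives the limit in (i). In (ii), $I_tg\to\la g,e_1\ra$ locally uniformly and $\|\Gamma_t*|g|\|\to0$.
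\end{proof}

\subsection{Several cores and modulation}
We return to general $s$ and $F$, and write $L_y:=\Lambda+f'(\Phi_y)$ and $d=d(y)$.

\begin{lem}\label{lem-multi}
Let $0<\lambda<\lambda_2$. There is $\eta>0$ with the following property. Suppose that on $[t_0,t_1]$ we have $d(y(t))\ge1/\eta$, $|\dot y|\le\eta$, $\la w,\phi_j'\ra=0$ for all $j$, and $\|\pt_tw+L_yw\|\le\eta\|w\|+g(t)$ with $g\geq0$. Then on this interval
$$\|w(t)\|\le Ce^{-\lambda(t-t_0)}\|w(t_0)\|+C\int_{t_0}^te^{-\lambda(t-\tau)}g(\tau)\ud\tau.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem-gap} with a larger exponent, we can fix $T$ such that $e^{-TL}Q$ has norm at most $\frac14e^{-\lambda T}$ on $L^\infty$.

First let $y$ be fixed and let $h\in L^\infty$ be orthogonal to all $\phi_j'$. Given $x$, let $y_j$ be the nearest center and $L_j=\Lambda+f'(\phi_j)$. By \eqref{tail} and periodicity, $f'(\Phi_y)-f'(\phi_j)=O(d^{-2s})$ within distance $d/4$ of $x$. Duhamel's formula, \eqref{lin} and the tail bound for $\Gamma_t$ give
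$$|(e^{-TL_y}h-e^{-TL_j}h)(x)|\le C_Td^{-2s}\|h\|.$$
So $\|e^{-TL_y}h\|\le\frac12e^{-\lambda T}\|h\|$ for small $\eta$.

Now freeze $y$ at the left end of an interval $[t',t'+T]$. This changes the potential by $O(T\eta)$. By Duhamel's formula and Gronwall's inequality, $\|w(t)\|\le C_T(\|w(t')\|+\int_{t'}^tg)$ on that interval, and then
$$\|w(t'+T)\|\le\Big(\frac12e^{-\lambda T}+C_T\eta\Big)\|w(t')\|+C_T\int_{t'}^{t'+T}g.$$
Take $C_T\eta\le\frac12e^{-\lambda T}$ and iterate.
\end{proof}

We shall use several families of approximate solutions, so we treat them together. Let $Z(t,y)\in C_b^2(\R)$ be $C^1$ in $(t,y)$ with values in $L^\infty$, and let $V(t,y)\in\R^N$. Define
\begin{gather*}
E:=\pt_tZ+V\cdot\nabla_yZ+\A Z,\\
\omega:=\|Z-\Phi_y\|+\sum_j\|\pt_{y_j}Z+\phi_j'\|+d^{-2s}+|V|+\|E\|.
\end{gather*}
For a solution $u$ we look for a decomposition
\begin{equation}\label{dec}
u(t)=Z(t,y(t))+w(t),\qquad\la w,\phi_j'\ra=0\quad(1\le j\le N).
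\end{equation}
The map $y\mapsto(\la u-Z,\phi_j'\ra)_j$ has Jacobian $\gamma^{-1}\mathrm{Id}+O(\omega+\|u-Z\|)$. Suppose that $\omega$ is small on the unit ball around some $\tilde y$ and that $\|u(t)-Z(t,\tilde y)\|$ is small. By the contraction principle, \eqref{dec} then has a unique solution $y$ in a ball of fixed radius around $\tilde y$, and $|y-\tilde y|\le C\|u(t)-Z(t,\tilde y)\|$. Moreover, evaluation at the center with the largest displacement shows that
\begin{equation}\label{inj}
\|\Phi_y-\Phi_{y'}\|\ge c\min\{1,|y-y'|\}\qquad\text{if }d(y),d(y')\text{ are large}.
\end{equation}
So $y(t)$ does not depend on the choice of $\tilde y$. It is $C^1$ by the implicit function theorem.

\begin{prop}[Modulation]\label{prop-mod}
Let $0<\lambda<\lambda_2$. There is $\eta_0>0$ such that, if \eqref{dec} holds with $\omega+\|w\|\le\eta_0$ on $[t_0,t_1]$, then on this interval
\begin{gather}
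\|w(t)\|\le Ce^{-\lambda(t-t_0)}\|w(t_0)\|+C\int_{t_0}^te^{-\lambda(t-\tau)}\|E\|\ud\tau,\label{modw}\\
|\dot y_i-V_i-\gamma\la E,\phi_i'\ra|\le C(\omega+\|w\|)(\|E\|+\|w\|).\label{mody}
\end{gather}
\end{prop}

\begin{proof}
Put $\omega_1=\omega+\|w\|$. The equation for $w$ is
\begin{equation}\label{weq}
\pt_tw+L_yw=-E-(\dot y-V)\cdot\nabla_yZ+O(\omega_1\|w\|).
\end{equation}
Pair it with $\phi_i'$. Orthogonality gives $\la\pt_tw,\phi_i'\ra=\dot y_i\la w,\phi_i''\ra$. The function $L_y\phi_i'=(f'(\Phi_y)-f'(\phi_i))\phi_i'$ has $L^1$ norm $O(d^{-2s})$. Also $-\la\pt_{y_j}Z,\phi_i'\ra=\gamma^{-1}\delta_{ij}+O(\omega)$. Hence
$$\dot y_i-V_i=\gamma\la E,\phi_i'\ra+O\big(\omega_1|\dot y-V|+\omega_1\|w\|\big).$$
For small $\eta_0$ this gives $|\dot y-V|\le C(\|E\|+\omega_1\|w\|)$, and then \eqref{mody}. Thus $|\dot y|\le C\eta_0$, and the right side of \eqref{weq} is bounded by $C\|E\|+C\eta_0\|w\|$. Lemma \ref{lem-multi} gives \eqref{modw}.
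\end{proof}

\section{Optimal exponential decay to the steady profile}\label{sec4}

We first obtain every rate below the gap. The quadratic terms then decay faster than the linear flow, and the heat kernel gives the endpoint.

\begin{proof}[Proof of Theorem \ref{th2}(i)]
For $N=0$, \eqref{range} shows that $u\to-1$ uniformly. Comparison with solutions of $\dot r=-f(r)$ gives the rate $e^{-mt}$. For $N=1$ take $Z=\phi(\cdot-y)$ and $V=0$, so that $E=0$ and $\omega=0$. By Theorem \ref{Uni}, Proposition \ref{prop-mod} applies for large $t$, and $y(t)\to x_0$. It yields $\|w\|\le Ce^{-\lambda t}$ and $|\dot y|\le Ce^{-2\lambda t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Step 1. Since $\phi(\cdot+x_0)-\phi=O(e_0)$, we may assume $x_0=0$; for odd data this holds by symmetry. As $\lambda_2=1$, we have $\|v(t)\|\le Ce^{-7t/8}$. Write
$$\pt_tv+Lv=e^{-t}h,\qquad h:=e^t\big(f(\phi)+f'(\phi)v-f(\phi+v)\big),\qquad|h|\le\frac\pi2e^tv^2\le Ce^{-t/2}.$$
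Integrate the equation for $Qv$ from time $0$, and the equation for $Pv$ from $+\infty$. With $v_0=u_0-\phi$ this gives
\begin{equation}\label{duh}
e^tv(t)=\KK_tv_0+\int_0^t\KK_{t-\tau}h(\tau)\ud\tau+O(e^{-t/2}e_0).
\end{equation}
The bound in (i) now follows from Proposition \ref{prop-K}(i).

If $v_0(\pm\infty)=\ell_\pm$, then $v_\pm(t):=v(\pm\infty,t)$ solves $\dot v_\pm=-\frac1\pi\sin\pi v_\pm$. So $\tan\frac{\pi v_\pm}2=e^{-t}\tan\frac{\pi\ell_\pm}2$ and $h(\pm\infty,t)=\frac{\ud}{\ud t}(e^tv_\pm)$. Therefore
$$\ell_\pm+\int_0^\infty h(\pm\infty,\tau)\ud\tau=\frac2\pi\tan\frac{\pi\ell_\pm}2.$$
Divide \eqref{duh} by $\log t$. Dominated convergence gives the limit in (i).

Step 2. We bound $h$ pointwise. The function $v$ solves $\pt_tv+\Lambda v+cv=0$ with $c=\int_0^1f'(\phi+\sigma v)\ud\sigma$. There are $R,t_0$ such that $c\ge\frac34$ for $|x|\ge R$ and $t\ge t_0$. On $[0,t_0]$ use \eqref{lin}. After $t_0$ use \eqref{lin} with the potential $\max\{c,\frac34\}$, and treat the remainder, which is supported in $[-R,R]$, as a source. By \eqref{poisson},
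\begin{align*}
|v(t)|&\le Ce^{-3t/4}\,\Gamma_t*|v_0|+C\int_0^te^{-3(t-\tau)/4}e^{-7\tau/8}\,\Gamma_{t-\tau}*e_0\ud\tau\\
&\le Ce^{-3t/4}\big(\Gamma_t*|v_0|+(1+t)e_0\big).
\end{align*}
Consequently
\begin{equation}\label{hpt}
|h(t)|\le Ce^{-t/2}\big(\Gamma_t*|v_0|+(1+t)e_0\big).
\end{equation}

Step 3. Splitting the convolution at distance $|x|/2$ shows that $\Gamma_t*\frac1{1+|\cdot|}\le\frac{C(1+t)}{1+|x|}$. Hence $[\Gamma_t*|v_0|]\le C(1+t)[v_0]$. If $[v_0]<\infty$, then \eqref{hpt} gives $[h(t)]\le C(1+t)e^{-t/2}$. If $v_0(\pm\infty)=0$, then also $h(\pm\infty,t)=0$. So \eqref{duh} and Proposition \ref{prop-K}(ii) give the bound and the limit in (ii), with
$$\kappa=\frac2\pi\lim_{t\to\infty}k(t),\qquad k(t):=\la v_0,e_1\ra+\int_0^t\la h,e_1\ra\ud\tau=e^t\la v(t),e_1\ra.$$
The last equality follows from Duhamel's formula and $Le_1=e_1$. If $|v_0|\le Ce_0$, then $|h(t)|\le C(1+t)e^{-t/2}e_0$ by \eqref{hpt} and \eqref{poisson}. Proposition \ref{prop-K}(iii) then gives (iii).

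Step 4. Consider the cone of odd functions that are nonnegative on $(0,\infty)$, and let $v_0\ne0$ belong to it. Then $v$ is odd and $c$ is even. The cone is preserved by convolution with $\Gamma_t$ and by multiplication by $1-c\ge0$. Picard iteration for $\pt_tv+(\Lambda+1)v=(1-c)v$ shows that $v(t)$ stays in it. Thus $ve_1\ge0$ and $|\dot k|\le\frac\pi2\|v\|k$. Since $k(0)>0$ and $\int_0^\infty\|v\|\ud t<\infty$, we get $\kappa>0$.
\end{proof}

\section{Resolution into several dislocations}\label{sec5}

Let $N\ge2$. We construct one solution that splits into $N$ layers, and then show that it attracts all the others.

\subsection{A reference solution}

\begin{prop}\label{prop-U}
There are a steep front $U$ of charge $N$ and a $C^1$ curve $\xi$ such that, for $t\ge1$,
\begin{gather*}
\xi=\beta t^\alpha+O(t^{\alpha-\eps}),\qquad\dot\xi=\alpha\beta t^{\alpha-1}+O(t^{\alpha-1-\eps}),\\
\|U-\Phi_\xi\|\le Ct^{\alpha-1},\qquad\|\pt_x(U-\Phi_\xi)\|\le Ct^{-\eps},\qquad|\pt_xU|+|\pt_{xx}U|\le C\Omega_\xi.
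\end{gather*}
\end{prop}

\begin{proof}
Step 1. Take $Z=\Phi_y$ and $V=0$, so that $E=f(\Phi_y)-\sum_jf(\phi_j)$. By \eqref{tail}, both $\|E\|$ and $\omega$ are $O(d^{-2s})$. For $|x-y_i|\le\sqrt d$, again by \eqref{tail},
$$g:=\Phi_y-\phi_i-2(i-1)=-\frac{G_i(y)}{2\gamma m}+O(d^{-2s-\eps}),\qquad E=(f'(\phi_i)-m)g+O(d^{-4s}).$$
The mass of $\phi_i'$ outside this interval is $O(d^{-s})$, and $\int(f'(\phi)-m)\phi'=-2m$. Hence
\begin{equation}\label{force}
\gamma\la E,\phi_i'\ra=G_i(y)+O(d^{-2s-\eps}).
\end{equation}

Step 2. Let $U(0)=\Phi_{\xi(0)}$ with $D:=d(\xi(0))$ large, and decompose $U=\Phi_\xi+w$ as in \eqref{dec}. Consider the maximal interval on which $d\ge D/2$ and $\|w\|\le D^{-s}$. There Proposition \ref{prop-mod} applies and $|\dot\xi|\le1$, so $d(t)\le(1+2(t-\tau))d(\tau)$ for $\tau\le t$. Now \eqref{modw}, \eqref{mody} and \eqref{force} give
\begin{equation}\label{ode}
\|w\|\le Cd^{-2s},\qquad\dot\xi=G(\xi)+O(d^{-2s-\eps}),
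\end{equation}
with constants independent of $D$.

Suppose that $\xi_{i+1}-\xi_i=d$. The $k$-th center on either side of this pair is at distance at least $kd$ from it. So it reduces $G_{i+1}-G_i$ by at most $\frac{2\gamma C_s}s\big((kd)^{-2s}-((k+1)d)^{-2s}\big)$. The sums telescope, and
$$G_{i+1}-G_i\ge\frac{2\gamma C_s}s\big(i^{-2s}+(N-i)^{-2s}\big)d^{-2s}.$$
For large $D$ it follows that $\dot d\ge cd^{-2s}$ almost everywhere. Hence the maximal interval is $[0,\infty)$, and $d\ge ct^\alpha$. Note that $2s\alpha=1-\alpha$.

Step 3. On the convex set $\{y_1<\dots<y_N\}$, $G$ is the gradient of a concave function. So $(G(y)-G(y'))\cdot(y-y')\le0$, and \eqref{ode} gives $\frac{\ud}{\ud t}|\xi-\beta t^\alpha|\le Ct^{\alpha-1-\eps}$. This proves the expansion of $\xi$, and that of $\dot\xi$ follows from \eqref{ode}.

Since $\pt_{xx}w$ is bounded, $\|\pt_xw\|\le C\|w\|^{1/2}$. By comparison with its translates, $U$ is nondecreasing. For large $t$, the points where $U$ is at distance at least $\delta$ from the wells lie within a bounded distance of the centers. There $\pt_x\Phi_\xi\ge c$, so $U$ is a steep front. Finally apply Lemma \ref{lem-tail} to $\pt_xU$, and then to $\pt_{xx}U$, whose equation has the source $-f''(U)(\pt_xU)^2$.
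\end{proof}

\subsection{Convergence to the reference solution}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
Step 1. The solution splits into layers. Let $t_n\to\infty$. By \eqref{trap} and Proposition \ref{prop-U}, a subsequence of $u(x+\xi_j(t_n),t+t_n)-2(j-1)$ converges locally uniformly to a solution defined for all times and lying between $\phi(\cdot-a)$ and $\phi(\cdot+a)$. By Corollary \ref{Liou}, at $t=0$ this limit is a translate of $\phi$. Far from the centers, \eqref{trap} shows that $u$ is close to the same well as $\Phi_\xi$. Therefore
\begin{equation}\label{split}
\min_{z\in[-a,a]^N}\|u(t)-\Phi_{\xi(t)+z}\|\to0.
\end{equation}

Step 2. We glue translates of $U$. Fix a smooth partition of unity $\hat\chi_1,\dots,\hat\chi_N$ on $\R$, with $\hat\chi_j=1$ near $\beta_j$ and $\hat\chi_j'$ compactly supported. For $y=\xi(t)+z$ with $|z_j|\le a+1$ put
$$\chi_j:=\hat\chi_j(x/t^\alpha),\qquad U_j:=U(x-z_j,t),\qquad Z:=\sum_j\chi_jU_j,\qquad V:=\dot\xi.$$
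Let $\varrho$ be the Euclidean distance from $z$ to the constant vectors. By Proposition \ref{prop-U}, the functions $D_j:=U_j-U_1$ satisfy $|D_j|+|\pt_xD_j|\le C\varrho\,\Omega_\xi$. Each $U_j$ is an exact solution, so
\begin{equation}\label{Eglue}
E=\sum_jD_j\pt_t\chi_j+\Big(f(Z)-\sum_j\chi_jf(U_j)\Big)+C_s\sum_j\mathrm{PV}\!\int\frac{\chi_j(x)-\chi_j(x')}{|x-x'|^{1+2s}}D_j(x')\ud x'.
\end{equation}

Fix a small $r>0$, depending on the $\hat\chi_j$, and let $t$ be large. At distance at least $rt^\alpha$ from the centers we have $\Omega_\xi\le C/t$. The first two terms of \eqref{Eglue} are supported in that region, so they are $O(\varrho/t)$. In the integral, the part $|x-x'|\ge rt^\alpha$ is at most $Ct^{-1}\sum_j\|D_j\|_{L^1}\le C\varrho/t$. The remaining part vanishes unless the whole interval $|x'-x|\le rt^\alpha$ lies in that region. In that case it is $O(\varrho/t)$, by the bounds on $D_j$ and $\pt_xD_j$ and Taylor's formula near $x'=x$. With Proposition \ref{prop-U} we conclude that
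\begin{equation}\label{Ebd}
\|E\|\le C\varrho/t,\qquad\omega\le Ct^{-\eps}.
\end{equation}

For $|x-\xi_i|\le t^{\alpha/2}$, formula \eqref{Eglue} reduces to
$$E(x)=C_s\int\frac{U_i(x')-Z(x')}{|x-x'|^{1+2s}}\ud x',$$
and the integrand vanishes for $|x'-\xi_i|\le rt^\alpha$. The points farther than $t^{\alpha/2}$ from all centers contribute $O(\varrho t^{-1-\eps})$. On $|x'-\xi_j|\le t^{\alpha/2}$ with $j\ne i$, we have $Z=U_j$, and the kernel equals $t^{-1}|\beta_i-\beta_j|^{-1-2s}(1+O(t^{-\eps}))$. The integral of $U_i-U_j=\int_{z_i}^{z_j}\pt_xU(\cdot-\sigma)\ud\sigma$ over this interval is $(z_j-z_i)(2+O(t^{-\eps}))$. Using \eqref{Ebd} for the other values of $x$, and $\int\phi'=2$, we obtain
\begin{equation}\label{EM}
\gamma\la E,\phi_i'\ra=-\frac{(Mz)_i}t+O(\varrho t^{-1-\eps}),
\end{equation}
where
$$(Mz)_i:=\sum_{j\ne i}a_{ij}(z_i-z_j),\qquad a_{ij}:=\frac{4\gamma C_s}{|\beta_i-\beta_j|^{1+2s}}.$$

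Step 3. We claim that $M\ge1-\alpha$ on the vectors of mean zero. The argument is the one used for Fiedler vectors in \cite{ABH}. The matrix $M$ is symmetric and annihilates constants, and $M\beta=2sG(\beta)=(1-\alpha)\beta$. It acts on the differences $\tilde z_k=z_{k+1}-z_k$ by a matrix $\tilde M$ with
$$\tilde M_{ik}=\sum_{j>k}(a_{ij}-a_{i+1,j})\le0\quad(i<k),\qquad\tilde M_{ik}=\sum_{j\le k}(a_{i+1,j}-a_{ij})\le0\quad(i>k).$$
Let $z$ be a nonconstant eigenvector with eigenvalue $\nu$. Since all $\tilde\beta_k>0$, we can normalize $z$ so that $|\tilde z_k|\le\tilde\beta_k$ for all $k$ and $\tilde z_i=\tilde\beta_i$ for some $i$. Then $\nu\tilde\beta_i=(\tilde M\tilde z)_i\ge(\tilde M\tilde\beta)_i=(1-\alpha)\tilde\beta_i$, which proves the claim.

Step 4. By \eqref{split} and \eqref{Ebd}, the decomposition \eqref{dec} and Proposition \ref{prop-mod} apply on some interval $[t_0,\infty)$, with $|z_j|\le a+o(1)$. First \eqref{modw} gives $\|w\|\le C/t$. Then \eqref{mody} and \eqref{EM} give
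\begin{equation}\label{zode}
\dot z=-t^{-1}Mz+O\big(t^{-\eps}(\varrho/t+\|w\|)\big).
\end{equation}
Let $X(t):=1+\sup_{t_0\le\tau\le t}\tau^{1-\alpha}\varrho(\tau)$. By \eqref{modw} and \eqref{Ebd}, $\|w(t)\|\le CX(t)t^{\alpha-2}$. By \eqref{zode} and Step 3,
$$\frac{\ud}{\ud t}\big(t^{1-\alpha}\varrho\big)\le Ct^{-1-\eps}X\qquad\text{almost everywhere}.$$
Gronwall's inequality shows that $X$ is bounded. Hence $|\dot z|+\|w\|\le Ct^{\alpha-2}$ and $\varrho\to0$. So there is $x_0$ with $z_j=x_0+O(t^{\alpha-1})$ for all $j$. It follows that $\|u(\cdot+x_0,t)-U(t)\|\le Ct^{\alpha-1}$, and Proposition \ref{prop-U} gives \eqref{resol}.

Step 5. For optimality, compare $U(t)$ with $U(t+T)$. For large $t$, the width $\xi_N-\xi_1$ grows by at least $cTt^{\alpha-1}$ between these two times. By \eqref{inj} and Proposition \ref{prop-U},
$$\inf_{x_0}\|U(t+T)-U(\cdot-x_0,t)\|\ge(cT-C)t^{\alpha-1}$$
for large $t$, with $c$ and $C$ independent of $T$. Take $T>C/c$.
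\end{proof}

\section{Exponential decay to explicit solutions with several dislocations}\label{sec6}

In this section we work in the classical model, with $N\ge2$. As in Section \ref{sec4}, we first get every rate below $1$ and then analyze the linearized flow.

\subsection{Polynomial solutions}
The function $\theta=\pi(u+1)$ solves $\pt_t\theta+\Lambda\theta+\sin\theta=0$. Let $p(\cdot,t)$ be a polynomial of degree $N$ with all its zeros $\zeta_j$ in the upper half plane. Let $\bar p$ be the polynomial with conjugate coefficients. For $\theta=2\arg p$ we have
$$\pt_t\theta=2\im\frac{\pt_tp}p,\qquad\Lambda\theta=2\re\frac{\pt_xp}p,\qquad\sin\theta=\im\frac{p-\bar p}p.$$
So $\theta$ is a solution as soon as
\begin{equation}\label{peq}
\pt_tp+i\pt_xp+\tfrac12(p-\bar p)=0.
\end{equation}
Since $\CC=\pt_x(1+\CC^2)$, for real polynomials $A_0,B_0$ this equation has the solutions
\begin{equation}\label{modes}
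(1-i\CC)e^{-t\DD}A_0\qquad\text{and}\qquad(\CC-i)e^{-t}e^{t\DD}B_0.
\end{equation}
Every complex polynomial is uniquely of the form $(1-i\CC)A+(\CC-i)B$ with $A,B$ real, because $1-\CC^2$ is invertible.

Let $A_y=\prod_j(x-y_j)$ with $d(y)$ large. In the variable $x'=x-y_j$,
$$\frac{(1-i\CC)A_y}{A_y'(y_j)}=(1-i\CC)\Big[x'\prod_{k\ne j}\Big(1+\frac{x'}{y_j-y_k}\Big)\Big].$$
The right side is a polynomial in $x'$ and the numbers $(y_j-y_k)^{-1}$, and equals $x'-i$ when these vanish. By the implicit function theorem, the $N$ zeros of $(1-i\CC)A_y$ satisfy
\begin{equation}\label{zeros}
\zeta_j=y_j+i+O(d^{-1}),\qquad\nabla_y(\zeta_j-y_j)=O(d^{-2}).
\end{equation}
We now choose
\begin{equation}\label{ZV}
Z(y):=N-1+\sum_j\phi\Big(\frac{x-\re\zeta_j}{\im\zeta_j}\Big),\qquad V_j(y):=\frac{(\DD A_y)(y_j)}{A_y'(y_j)}=O(d^{-1}).
\end{equation}
Thus $Z=2N-1+\frac2\pi\arg\,(1-i\CC)A_y$. Lagrange interpolation gives $V\cdot\nabla_yA_y=-\DD A_y$. Hence $E=0$ by \eqref{modes}, and $\omega=O(d^{-1})$ by \eqref{zeros}.

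Next let $A_0$ be real and monic of degree $N$, let $x_0$ be the mean of its zeros, and let $A=e^{-t\DD}A_0$. Coefficientwise,
$$t^{-N/2}A(x_0+\sqrt t\,x,t)=H_N(x/2)+O(1/t).$$
The zeros of $H_N(x/2)$ are real and simple. Here $G_i(y)=\sum_{j\neq i}2/(y_i-y_j)$, so by Hermite's differential equation they solve $G(\beta)=\beta/2$. For large $t$ we therefore have $A=A_{y^*}$, with
\begin{equation}\label{ystar}
y_j^*(t)=x_0+\beta_j\sqrt t+O(t^{-1/2}),\qquad\dot y^*=V(y^*)=O(t^{-1/2}).
\end{equation}
In particular $u_{A_0}=Z(y^*)$ solves \eqref{PN} for large $t$.

\subsection{The linearized flow}
Fix $A_0$ and let $p$ be as in \eqref{uA}. Put $b:=p/\bar p=e^{i\theta}$ and $\HH:=\pt_t+\Lambda+\cos\theta-1$.

\begin{prop}\label{prop-H}
If $\psi$ is real and $\HH\psi=h$ for large $t$, with $\|\psi\|_{C^1}\le Ce^{t/4}$ and $\|h\|_{C^1}\le Ce^{-t/2}$, then $\|\psi(t)\|\le C\sqrt t$.
\end{prop}

\begin{proof}
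We work on $t\ge t_0$ with $t_0$ large. By \eqref{zeros} and \eqref{ystar}, $\zeta_j/\sqrt t\to\beta_j$, $\im\zeta_j\to1$ and $\dot\zeta_j=O(t^{-1/2})$.

Step 1. We record two identities. Let $k$ be holomorphic in the upper half plane, continuous up to the boundary, and $O(1+|x|^{1/4})$. Then $\Lambda(bk)=-i\pt_x(bk)$ in the sense of distributions. For a polynomial $q$ of degree less than $N$ we have $\Lambda(q/p)=i\pt_x(q/p)$. Using \eqref{peq}, its conjugate and $2\cos\theta=b+1/b$, we find
\begin{align}
\HH(bk)&=b\Big(\pt_tk-i\pt_xk+\frac{2\pt_tp}pk\Big),\qquad\frac{\pt_tp}p=-\sum_j\frac{\dot\zeta_j}{x-\zeta_j},\label{id1}\\
\HH\im\frac qp&=\im\frac{\pt_tq+i\pt_xq-\frac12(q+\bar q)}p.\label{id2}
\end{align}
Let $Y_t:=\{\im(q/p):\deg q<N\}$. This space contains $\sin\theta$ and $\re\frac{cb}{x-\zeta_j}$ for all $c\in\mathbb C$. For $q=\sum_{n<N}q_nx^n$ we have, uniformly in $t\geq t_0$,
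\begin{equation}\label{norms}
\Big\|\im\frac qp\Big\|\asymp\max_j\Big|\frac{q(\zeta_j)}{\pt_xp(\zeta_j)}\Big|\asymp|q|_t:=\sum_{n<N}|q_n|\,t^{(n+1-N)/2}.
\end{equation}
The first equivalence follows from partial fractions, as the poles are far apart. The second follows by rescaling $x$ by $\sqrt t$.

Step 2. We solve the equation modulo $Y_t$. Let $\tau\ge t_0$ and let $g$ be real with $\|g\|_{C^1}\le1$. We construct $S_\tau g$ on $t\ge\tau$, linear in $g$, such that
\begin{equation}\label{S}
S_\tau g(\tau)-g\in Y_\tau,\qquad\HH S_\tau g\in Y_t,\qquad\|S_\tau g\|\le C\tau,\qquad\|\HH S_\tau g\|\le C\tau t^{-1/2}.
\end{equation}
Let $\GG$ be the holomorphic function whose real part is the Poisson extension of $g$, with $\im\GG(i)=0$. In this step $x$ ranges over the closed upper half plane. We have $|\GG'(x)|\le C\min\{(\im x)^{-1},(\im x)^{-3/4}\}$, so $|\GG(x)-\GG(x')|\le C|x-x'|^{1/4}$.

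Put $\Delta_jk:=(k-k(\zeta_j))/(x-\zeta_j)$. If $k$ is an upward translate of $\GG$, or a holomorphic function bounded by $1$, then
\begin{equation}\label{Delta}
|\Delta_jk(x)|\le C(1+\im x)^{-3/4}.
\end{equation}
Near $\zeta_j$ this uses the maximum modulus principle.

At time $\tau$ write $1/b=1+\sum_jc_j/(x-\zeta_j)$, where $c_j=O(1)$, and set $k(\tau):=\GG+\sum_jc_j\Delta_j\GG$. Then $bk(\tau)=\GG-\sum_jc_j\GG(\zeta_j)\frac b{x-\zeta_j}$, so $\re(bk(\tau))-g\in Y_\tau$. For $t\ge\tau$ we solve $\pt_tk=i\pt_xk+2\sum_j\dot\zeta_j\Delta_jk$ in the form
$$k(x,t)=k(x+i(t-\tau),\tau)+2\sum_j\int_\tau^t(\dot\zeta_j\Delta_jk)(x+i(t-\sigma),\sigma)\ud\sigma.$$
We have $\int_\tau^t\sigma^{-1/2}(1+t-\sigma)^{-3/4}\ud\sigma\le Ct_0^{-1/4}$. By \eqref{Delta}, for large $t_0$ the equation is thus a contraction for the unknown $k-\GG(x+i(t-\tau))$, in the space of bounded continuous functions that are holomorphic in $x$. Hence $|k-\GG(x+i(t-\tau))|\le C$.

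Let $\nu(t):=\im\GG(i(1+t-\tau))$. Since $(1+t-\tau)^{-1}\le\tau/t$, the bounds on $\GG$ give
$$|\re k|\le C,\qquad|k-i\nu|\le C(1+\tau|x|/t),\qquad|\dot\nu|\le C\tau/t.$$
On the real line define
$$S_\tau g:=\re\big(b(k-i\nu)\big)=\cos\theta\,\re k-\sin\theta\,(\im k-\nu).$$
The operators $\Delta_j$ annihilate constants, so \eqref{id1} gives
$$\HH S_\tau g=\dot\nu\sin\theta-2\re\sum_j\dot\zeta_j\big(k(\zeta_j)-i\nu\big)\frac b{x-\zeta_j}.$$
Finally $|\sin\theta|\le C\sum_j|x-\zeta_j|^{-1}$, and so $|x\sin\theta|\le C\sqrt t$. This proves \eqref{S}.

Step 3. We estimate the component in $Y_t$. Set
$$\psi_1(t):=\big(S_{t_0}\psi(t_0)\big)(t)+\int_{t_0}^t\big(S_\tau h(\tau)\big)(t)\ud\tau.$$
By \eqref{S} and \eqref{norms}, $\psi_1$ is bounded, $(\psi-\psi_1)(t_0)\in Y_{t_0}$, and $\HH(\psi-\psi_1)=\im(r/p)$ for a polynomial $r$ of degree less than $N$ with $|r|_t\le Ct^{-1/2}$. Bounded weak solutions of this linear equation are unique on finite time intervals. By \eqref{id2} we conclude that $\psi-\psi_1=\im(q/p)$, where
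$$\pt_tq+i\pt_xq-\tfrac12(q+\bar q)=r.$$
Write $q=(1-i\CC)q^{(1)}+(\CC-i)q^{(2)}$ with real $q^{(1)},q^{(2)}$, and similarly for $r$. By \eqref{modes},
$$\pt_tq^{(1)}=(1-\DD)q^{(1)}+r^{(1)},\qquad\pt_tq^{(2)}=\DD q^{(2)}+r^{(2)}.$$

For the norm $|\cdot|_t$, the operator $\CC$ is $O(t^{-1/2})$, and $\DD$ is nilpotent and $O(t^{-1})$. So the splitting is uniformly bounded, and $e^{\sigma\DD}$ has norm at most $C(1+|\sigma|/t)^N$. Since $|\cdot|_t$ is nonincreasing in $t$,
$$|q^{(2)}(t)|_t\le C+C\int_{t_0}^t|r(\sigma)|_\sigma\ud\sigma\le C\sqrt t.$$
The hypothesis on $\psi$ gives $|q|_t\le Ce^{t/4}$, which excludes the homogeneous solutions for $q^{(1)}$. Therefore $q^{(1)}(t)=-\int_t^\infty e^{(t-\sigma)(1-\DD)}r^{(1)}(\sigma)\ud\sigma$. This is bounded for $|\cdot|_t$, because $|\cdot|_t\le(\sigma/t)^{N/2}|\cdot|_\sigma$ when $\sigma\geq t$. Now \eqref{norms} completes the proof.
\end{proof}

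\subsection{Convergence and optimality}

\begin{proof}[Proof of Theorem \ref{th3}]
Step 1. By Theorem \ref{th2}(ii), Proposition \ref{prop-mod} applies to the family \eqref{ZV} for large $t$, with $y=\xi+O(1)$. Since $E=0$, we get $\|w\|+|\dot y-V(y)|=O(e^{-\lambda t})$ for every $\lambda<1$. As $\lambda$ is arbitrary, polynomial factors in $t$ can be absorbed in such bounds. Thus, coefficientwise,
$$\pt_tA_{y(t)}+\DD A_{y(t)}=(\dot y-V)\cdot\nabla_yA_y=O(e^{-\lambda t}).$$
The operators $e^{\pm t\DD}$ grow polynomially. Hence the real monic polynomial $A_0:=\lim_{t\to\infty}e^{t\DD}A_{y(t)}$ exists, and $A_{y(t)}-e^{-t\DD}A_0=O(e^{-\lambda t})$. The zeros of $A_y$ are separated and of size $O(\sqrt t)$, so $y-y^*=O(e^{-\lambda t})$. Consequently $\|u-u_{A_0}\|=O(e^{-\lambda t})$. By \eqref{zeros} and \eqref{ystar}, this proves \eqref{resol} with $\xi=\beta\sqrt t$.

Step 2. All $x$-derivatives of $u$ and $u_{A_0}$ are uniformly bounded for large $t$. By interpolation, $\|u-u_{A_0}\|_{C^1}\le Ce^{-3t/4}$. Since $f'(u_{A_0})=\cos\theta$, the function $\psi=e^t(u-u_{A_0})$ satisfies the hypotheses of Proposition \ref{prop-H}. This gives \eqref{sqrt}.

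If $\tilde A_0$ also satisfies \eqref{sqrt}, then $y^*-\tilde y^*\to0$ by \eqref{inj}. Since $\pt_{y_j}Z=-\phi_j'+o(1)$, this difference is exponentially small. Then so is $e^{-t\DD}(A_0-\tilde A_0)$, and $\tilde A_0=A_0$.

Step 3. For optimality take $A_0=x^N$ and
$$\tilde p:=p+(\CC-i)e^{-t}e^{t\DD}x^N,$$
which solves \eqref{peq}. On the closed lower half plane $\tilde p/p\to1$ uniformly. So for large $t$ the zeros of $\tilde p$ lie in the upper half plane, and $\tilde u:=u_{A_0}+\frac2\pi\arg(\tilde p/p)$ is a solution of charge $N$. At $x=y_N^*+1$ we have
$$p=(1-i+o(1))A_{y^*}'(y_N^*),\qquad\tilde p-p=-(i+o(1))e^{-t}e^{t\DD}x^N.$$
Here $A_{y^*}'(y_N^*)\asymp t^{(N-1)/2}$. Also $e^{t\DD}x^N\asymp t^{N/2}$, because its coefficients are nonnegative and $\beta_N>0$. Therefore $|\tilde u-u_{A_0}|\asymp\sqrt t\,e^{-t}$ at this point. The family \eqref{uA} is invariant under time shifts, so a time shift of $\tilde u$ attains the rate \eqref{sqrt}.
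\end{proof}

\appendix
\section{Proofs of Lemma \ref{lem-tail} and Lemma \ref{lem-gap}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-tail}]
We have $|\Omega'|+|\Lambda\Omega|\le C\Omega$. For the second term, split the integral at $|x-x'|=|x|/2$, and use Taylor's formula on the near part and $\Omega\in L^1$ on the far part. So for a large fixed $R$, the function $W:=\sum_j\Omega((x-\xi_j)/R)\asymp\Omega_\xi$ satisfies $(\pt_t+\Lambda+\mu)W\ge\frac\mu2W$.

Outside a neighborhood of fixed size of the centers, $f'(U)\ge\mu$. Choose $C'$ such that $C'W\ge\sup|z|$ in this neighborhood and $\frac\mu2C'W\ge|\pt_tz+\Lambda z+f'(U)z|$ everywhere. Then \eqref{MP} applies to $\pm z-C'W$ with $\nu=\mu$. If $|z(0)|\le C\Omega_{\xi(0)}$, we can also arrange that these two functions are initially nonpositive. For the last claim take $U=\phi$ and $z=\phi''$, whose source is $-f''(\phi)\phi'^2$, and let $t\to\infty$.
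\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-gap}]
The function $W:=(\lambda-f'(\phi))^+$ has compact support. By \eqref{lin}, $e^{-t(L+W)}$ has norm at most $e^{-\lambda t}$ on $L^\infty$, and $e^{-L}$ maps $L^2$ into $L^\infty$. Multiplication by $W$ maps $L^\infty$ into $L^2\cap L^\infty$. So the gap in $L^2$ gives $\|Qe^{-tL}Wg\|\le Ce^{-\lambda_2t}\|g\|$. It remains to apply $Q$ to
\[
e^{-tL}=e^{-t(L+W)}+\int_0^te^{-(t-\tau)L}\,W\,e^{-\tau(L+W)}\ud\tau.\qedhere
\]
\end{proof}

\end{document}
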